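\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Spectrum of minimal hypersurfaces]{The Bottom of the Spectrum of Minimal Hypersurfaces in Poincar\'e--Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every immersed minimal hypersurface in a complete $(n+1)$-manifold with $\Ric\ge -n$ and Cheeger constant $n$ has bottom of the spectrum at least $n(3n-4)/16$. This applies to all Poincar\'e--Einstein manifolds of nonnegative Yamabe type, and it is sharp for $n=2$. We also show that for large $n$ the hyperbolic bound $(n-1)^2/4$ fails, even for totally geodesic hypersurfaces in Poincar\'e--Einstein manifolds of positive Yamabe type.
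\end{abstract}

\maketitle

The bottom of the spectrum of a Riemannian manifold $\Sigma$ is
$$\lambda_1(\Sigma)=\inf_{0\ne f\in C_c^\infty(\Sigma)}\frac{\int_\Sigma|\nabla f|^2}{\int_\Sigma f^2}.$$
For hyperbolic space $\mathbb H^n$ it equals $(n-1)^2/4$. McKean \cite{McKean} proved that this number is a lower bound for all Cartan--Hadamard $n$-manifolds with sectional curvature at most $-1$. Cheung and Leung \cite{CL} showed that minimal submanifolds inherit the gap: if $\Sigma^n$ is minimal in a hyperbolic space, then
\begin{equation}\label{CL}
\lambda_1(\Sigma)\ge \frac{(n-1)^2}{4}.
\end{equation}
Both proofs use a lower bound on the Hessian of a distance function.

In 1995 J.~M. Lee \cite{Lee} found a version of McKean's theorem with no assumption on sectional curvature. A Poincar\'e--Einstein manifold $M^{n+1}$ whose conformal infinity has nonnegative Yamabe invariant satisfies $\lambda_1(M)=n^2/4$. Such a manifold also has the Cheeger constant of $\mathbb H^{n+1}$; see Wang \cite{Wang} and Hijazi--Montiel--Raulot \cite{HMR}, where the Einstein equation is relaxed to $\Ric\ge-n$ together with a decay condition.

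Recently P\'erez-Ayala and Tyrrell \cite{PT} took up the problem of extending \eqref{CL} to the manifolds in Lee's theorem. Their lower bound depends on an additional invariant, built from the Hessian of Lee's eigenfunction along the submanifold. In codimension two some such dependence is unavoidable, since the horizon of the AdS--Schwarzschild metric is closed and totally geodesic. For minimal hypersurfaces two questions remain. Is there a positive lower bound for $\lambda_1(\Sigma)$ depending only on $n$? Does \eqref{CL} itself hold?

We answer the first question affirmatively and the second negatively.

Recall that $(M^{n+1},g)$ is Poincar\'e--Einstein if $\Ric=-ng$, $M$ is the interior of a compact manifold with boundary, and $s^2g$ extends to a $C^{3,\alpha}$ metric for a boundary defining function $s$. The conformal class of $s^2g$ on the boundary is the conformal infinity. The Cheeger constant of a complete noncompact manifold is
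$$h(M)=\inf_\Omega\frac{|\partial\Omega|}{\vol(\Omega)},$$
where $\Omega$ ranges over bounded smooth domains. If $\Ric\ge -ng$, then $h(M)\le n$ by volume comparison. We write $\vec H=\tr \mathrm{II}$ for the unnormalized mean curvature vector.

\begin{thm}\label{main}
Let $n\ge2$ and let $(M^{n+1},g)$ be a complete connected noncompact manifold with
$$\Ric\ge -ng,\qquad h(M)=n.$$
Then for every immersed hypersurface $\Sigma^n$ and every $f\in C_c^\infty(\Sigma)$,
\begin{equation}\label{main-ineq}
\int_\Sigma\Big(|\nabla f|^2+\frac{3n-4}{12n}|\vec H|^2f^2\Big)\,d\sigma\ \ge\ \frac{n(3n-4)}{16}\int_\Sigma f^2\,d\sigma .
\end{equation}
\end{thm}

\begin{rem}
The hypersurface need not be complete, proper, embedded or two-sided. If it has a boundary, $f$ is supported in the interior. No asymptotic structure is imposed on $M$, and $M$ may have cusps.
\end{rem}

\begin{rem}
For $n=2$ the condition $h(M)=n$ cannot be weakened to $\lambda_1(M)=n^2/4$. If $S$ is a closed hyperbolic surface, the hyperbolic metric $d\rho^2+\cosh^2\rho\,g_S$ on $\mathbb R\times S$ has $\lambda_1=1$, and $\{0\}\times S$ is totally geodesic.
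\end{rem}

For minimal hypersurfaces we obtain the following.

\begin{cor}\label{cor}
Let $M^{n+1}$ be as in Theorem~\ref{main}, for instance a Poincar\'e--Einstein manifold whose conformal infinity has nonnegative Yamabe invariant. Then every immersed minimal hypersurface satisfies
$$\lambda_1(\Sigma)\ \ge\ \frac{n(3n-4)}{16}=\frac{(n-1)^2}{4}-\frac{(n-2)^2}{16}.$$
\end{cor}

Indeed, on such a Poincar\'e--Einstein manifold Lee \cite{Lee} constructs $u>0$ with $\Delta u=(n+1)u$ and $|\nabla u|\le u$. Then $|\nabla\log u|\le1$ and $\Delta\log u\ge n$, so $h(M)\ge n$ by the divergence theorem.

When $n=2$ the bound is $1/4$, which is attained by $\mathbb H^2\subset\mathbb H^3$. Thus \eqref{CL} holds in every three-manifold with $\Ric\ge-2$ and $h=2$. When $n=3$ the bound is $15/16$, against the hyperbolic value $1$. In every dimension it exceeds three quarters of the hyperbolic value.

In Section~\ref{sec:example} we show that some loss is necessary.

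\begin{thm}\label{example}
There are $c>0$ and $n_0$ with the following property. For every $n\ge n_0$ there is a Poincar\'e--Einstein manifold $M^{n+1}$, whose conformal infinity has positive Yamabe invariant, containing a properly embedded totally geodesic hypersurface $\Sigma$ with
$$\lambda_1(\Sigma)\le\frac{(n-1)^2}{4}-cn .$$
\end{thm}

We do not determine the best constant in Corollary~\ref{cor} for $n\ge3$, and we have not optimized $n_0$. In particular \eqref{CL} remains open for $3\le n<n_0$.

The work closest in method to Theorem~\ref{main} is Deng's $L^2$ Michael--Simon inequality \cite{Deng}, for closed embedded hypersurfaces in manifolds with $\Ric\ge0$ and Euclidean volume growth. The Jacobian comparison proofs of Michael--Simon inequalities need a sectional or intermediate Ricci bound \cite{Brendle,KLR}. Deng instead applies a weighted Bochner formula to a potential of the weighted area measure, and completes squares in the gradient of the weight and in the mean curvature. We use this idea as well. The cancellation of the second fundamental form behind it goes back to Choi and Wang \cite{CW}. In our setting the Ricci term has the wrong sign. The identity that absorbs it leaves a flux at infinity, and the sign of this flux is where the Cheeger constant enters.

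\section{Proof of Theorem~\ref{main}}

Let $\iota:\Sigma\to M$ be the immersion and set
$$\mathcal D(\iota,f)=\int_\Sigma\Big(\frac n2f^2-\frac{8}{3n-4}|\nabla f|^2-\frac{2}{3n}|\vec H|^2f^2\Big)d\sigma .$$
Inequality \eqref{main-ineq} says that $\mathcal D(\iota,f)\le0$. We assume $\mathcal D(\iota,f)>0$ and derive a contradiction.

By the coarea formula and completeness, $h(M)=n$ gives
\begin{equation}\label{cheeger}
\int_M|\nabla u|\ge n\int_M|u|\qquad\text{for all }u\in W^{1,1}(M).
\end{equation}
Applied to $u^2$, this yields $\int|\nabla u|^2\ge\frac{n^2}{4}\int u^2$ on $W^{1,2}(M)$.

\subsection{Replacing the hypersurface by a tensor}
For a symmetric $2$-tensor $A$ on $M$ write
$$\varrho=\tr A,\qquad T=\varrho\, g-A,$$
and for a vector field $v$ define
$$\mathcal S_A(v)=\frac n2\varrho+\frac{3n}{2}\varrho|v|^2-2T(v,v)-2\langle T,\nabla v\rangle .$$
This expression is linear in $A$. The model case is $A=f^2\,\nu\otimes\nu\,d\sigma$, where $\nu$ is a unit normal of $\Sigma$. Smoothing it lets us avoid transmission problems along self-intersections.

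\begin{lem}\label{lem:smooth}
There are a smooth compactly supported tensor $A\ge0$ and a constant $c_0>0$ such that
\begin{equation}\label{source}
\int_M\mathcal S_A(v)\ge c_0\qquad\text{for every smooth vector field }v .
\end{equation}
\end{lem}

\begin{proof}
Choose compactly supported vector fields $X_1,\dots,X_L$ that span $TM$ near $\iota(\supp f)$. For $z\in\mathbb R^L$ let $\Phi_z$ be the composition of their flows for times $z_1,\dots,z_L$. Let $\nu_z$ and $d\sigma_z$ be the unit normal (up to sign) and the area element of $\iota_z=\Phi_z\circ\iota$. There is a neighborhood $U$ of $0$ such that $(z,p)\mapsto\iota_z(p)$ is a submersion near $U\times\supp f$, and
$$\mathcal D(\iota_z,f)\ge c_0:=\tfrac12\mathcal D(\iota,f)\qquad\text{for } z\in U.$$
Take $0\le\eta\in C_c^\infty(U)$ with $\int\eta=1$, and define $A$ by
$$\int_M\langle A,S\rangle=\int_U\eta(z)\int_\Sigma f^2S(\nu_z,\nu_z)\,d\sigma_z\,dz$$
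for all symmetric $2$-tensors $S$. Then $A\ge0$ has compact support. It is smooth, because it is obtained by integrating a smooth compactly supported density along the fibers of a submersion.

Split $v=v^\top+v^\perp$ along $\iota_z$. Then $\int_M\mathcal S_A(v)$ is the $\eta$-average of
$$I_z=\int_\Sigma f^2\Big(\frac n2+\frac{3n-4}{2}|v^\top|^2+\frac{3n}{2}|v^\perp|^2-2\dv_\Sigma v\Big)d\sigma_z .$$
The first variation formula for $\iota_z$ gives
$$-\int_\Sigma f^2\dv_\Sigma v\,d\sigma_z=\int_\Sigma\big(2f\langle\nabla f,v^\top\rangle+f^2\langle\vec H,v^\perp\rangle\big)d\sigma_z .$$
Since
\begin{align*}
\frac{3n-4}{2}f^2|v^\top|^2+4f\langle\nabla f,v^\top\rangle&\ge-\frac{8}{3n-4}|\nabla f|^2,\\
\frac{3n}{2}|v^\perp|^2+2\langle\vec H,v^\perp\rangle&\ge-\frac{2}{3n}|\vec H|^2,
\end{align*}
we get $I_z\ge\mathcal D(\iota_z,f)\ge c_0$.
\end{proof}

From now on we use only \eqref{source}. Taking $v=0$ shows that $\varrho\not\equiv0$. Let $K=\supp A$.

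\subsection{A potential for the tensor}

\begin{lem}\label{lem:potential}
After multiplying $A$ and $c_0$ by a positive constant, there is a smooth function $\varphi$ on $M$ with
\begin{equation}\label{eq:phi}
\Delta\varphi=n|\nabla\varphi|^2+e^{(n-2)\varphi}\varrho
\end{equation}
and the following properties.
\begin{enumerate}
\item The function $w=e^{-n\varphi}$ is bounded, lies in $L^2(M)$, and is harmonic outside $K$.
\item $|\nabla\varphi|$ is bounded.
\item Every set $\{\varphi<r\}$ has finite volume, and $|\Hess\varphi|$ is integrable on it.
\end{enumerate}
\end{lem}

\begin{proof}
Maximize $\int\varrho|u|^{1+2/n}$ among $u\in W^{1,2}(M)$ with $\int|\nabla u|^2\le1$. This set is bounded in $W^{1,2}(M)$, the function $\varrho$ has compact support, and $1+2/n\le2$. By Rellich's theorem there is a maximizer $w\ge0$, $w\not\equiv0$. It solves
$$-\Delta w=n\kappa\,\varrho\,w^{2/n}$$
for some $\kappa>0$. By elliptic regularity and the strong maximum principle, $w$ is positive and smooth. Replace $(A,c_0)$ by $(\kappa A,\kappa c_0)$. Then $\varphi=-\frac1n\log w$ solves \eqref{eq:phi}.

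Testing the equation with $(w-\max_Kw)_+$ gives $w\le\max_Kw$, which proves (1). The Cheng--Yau estimate \cite{CY} for positive harmonic functions bounds $|\nabla\log w|$ at distance at least $1$ from $K$. The remaining set is relatively compact, so (2) follows.

The sets $\{\varphi<r\}=\{w>e^{-nr}\}$ have finite volume because $w\in L^2$. Bochner's formula and $\Ric\ge-ng$ give, for compactly supported Lipschitz $\zeta$,
$$\int\zeta^2|\Hess w|^2\le C\int\Big(\zeta^2(\Delta w)^2+(\zeta^2+|\nabla\zeta|^2)|\nabla w|^2\Big).$$
Hence $\Hess w\in L^2(M)$. Since $\Hess\varphi=-\frac{1}{nw}\Hess w+n\,d\varphi\otimes d\varphi$, we obtain (3).
\end{proof}

\subsection{A divergence identity}
Set
$$v=\nabla\varphi,\qquad x=|v|^2,\qquad \omega=e^{-(n-2)\varphi},\qquad \tau=\omega^{-1}A,\qquad t=\tr\tau,$$
so that \eqref{eq:phi} reads $\Delta\varphi=nx+t$. Define
\begin{align*}
D&=\Hess\varphi+d\varphi\otimes d\varphi-xg-\tau,\\
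Y&=\omega\Big(\frac12\nabla x-(\Delta\varphi)v+\frac n2(x+1)v\Big).
\end{align*}
Where $A=0$, the next identity is of the kind used in monotonicity formulas for Green's functions; compare \cite{Colding}.

\begin{prop}\label{prop:identity}
We have
$$\dv Y=\omega\Big(|D|^2+t^2-|\tau|^2+\Ric(v,v)+nx\Big)+\mathcal S_A(v).$$
In particular $\dv Y\ge\mathcal S_A(v)$.
\end{prop}

\begin{proof}
Write $B=\Hess\varphi$. Bochner's formula and $\nabla\omega=-(n-2)\omega v$ give
\begin{align*}
\omega^{-1}\dv\Big(\omega\big(\tfrac12\nabla x-(\Delta\varphi)v\big)\Big)&=|B|^2-(\Delta\varphi)^2+\Ric(v,v)\\
&\qquad-(n-2)\big(B(v,v)-x\Delta\varphi\big),\\
\omega^{-1}\dv\big(\omega(x+1)v\big)&=2B(v,v)+(x+1)\big(\Delta\varphi-(n-2)x\big).
\end{align*}
As $\Delta\varphi-(n-2)x=2x+t$, it follows that
\begin{equation}\label{divY}
\omega^{-1}\dv Y=|B|^2+2B(v,v)+\Ric(v,v)+(2x+t)\Big(\frac n2(x+1)-\Delta\varphi\Big).
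\end{equation}
Next we expand $|D|^2$. Using $|d\varphi\otimes d\varphi-xg|^2=nx^2$ and $\tau=tg-\omega^{-1}T$, we find
$$|D|^2=|B|^2+2B(v,v)+|\tau|^2+nx^2-2(x+t)\Delta\varphi+2\omega^{-1}\big(\langle T,B\rangle+T(v,v)\big).$$
Use this to eliminate $|B|^2+2B(v,v)$ from \eqref{divY}. The scalar terms that remain are
$$t\Delta\varphi-nx^2+\frac n2(x+1)(2x+t)=t^2+nx+\frac n2t+\frac{3n}{2}tx .$$
Since $\omega t=\varrho$, this proves the identity. Finally $t^2\ge|\tau|^2$ because $\tau\ge0$, and $\Ric(v,v)+nx\ge0$ by assumption.
\end{proof}

\subsection{The flux through the level sets}
The level sets of $\varphi$ may be singular or noncompact, so we work with distributions on the interval $(r_0,\infty)$, where $r_0=\max_K\varphi$. If $F$ is integrable on every set $\{\varphi<r\}$, let $[F]$ be the distribution
$$\psi\longmapsto\int_M\psi(\varphi)F,\qquad\psi\in C_c^\infty(r_0,\infty).$$
Let $\zeta_j\nearrow 1$ be compactly supported cutoff functions with $\sup|\nabla\zeta_j|\to0$. Integrating by parts against them shows that
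\begin{equation}\label{push}
[\dv X]=[\langle X,v\rangle]'
\end{equation}
whenever $X$ is smooth and both $|X|$ and $\dv X$ are integrable on the sublevel sets. Lemma~\ref{lem:potential} supplies all the integrability needed below.

On $\{\varphi>r_0\}$ we have $\dv(wv)=-\frac1n\Delta w=0$. By \eqref{push}, $[wx]$ is therefore a constant $m_0\ge0$. Define
$$Q=[wx(x-1)].$$
Since $x$ is bounded, $Q$ is a bounded function of $r$.

\begin{prop}\label{prop:Q}
For almost every $r>r_0$,
$$Q(r)\le-\frac{2c_0}{n+2}\,e^{-2r}.$$
\end{prop}

\begin{proof}
Let $0\le\psi\in C_c^\infty(r_0,\infty)$ with $\int\psi=1$, and put $\chi(r)=\int_r^\infty\psi$. Then $\chi\ge0$, and $\chi(\varphi)=1$ on $K$, which contains the support of $\mathcal S_A(v)$. Proposition~\ref{prop:identity} gives
$$\dv\big(\chi(\varphi)Y\big)\ge\mathcal S_A(v)-\psi(\varphi)\langle Y,v\rangle .$$
Both $\chi(\varphi)Y$ and the right-hand side are integrable on $M$. Multiply by $\zeta_j$, integrate, and let $j\to\infty$. With \eqref{source} we get $\int\psi(\varphi)\langle Y,v\rangle\ge c_0$. Thus $[\langle Y,v\rangle]\ge c_0$.

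On $\{\varphi>r_0\}$ we have $\Delta\varphi=nx$ and $\omega=e^{2\varphi}w$, so
$$\langle Y,v\rangle=\tfrac12e^{2\varphi}\big(w\langle\nabla x,v\rangle-n\,wx(x-1)\big).$$
Applying \eqref{push} to $X=(x-1)wv$ gives $Q'=[w\langle\nabla x,v\rangle]$. Hence
$$Q'-nQ\ge2c_0e^{-2r}.$$
This says that $e^{-nr}Q+\frac{2c_0}{n+2}e^{-(n+2)r}$ agrees almost everywhere with a nondecreasing function. It tends to $0$ because $Q$ is bounded, so it is nonpositive.
\end{proof}

\subsection{Volume of the sublevel sets}
Let $V(r)=\vol\{\varphi<r\}$ and
$$G(r)=V(r)-\frac{m_0}{n}e^{nr}.$$
We have $[1]=V'$, $[x]=m_0e^{nr}$ and $[x(x-1)]=e^{nr}Q$. Since $1-x\ge-x(x-1)$, Proposition~\ref{prop:Q} gives
$$G'=[1-x]\ge-e^{nr}Q\ge\frac{2c_0}{n+2}e^{(n-2)r}.$$
As $n\ge2$, we conclude that $G(r)>0$ for all large $r$.

Now apply \eqref{cheeger} to $\chi(\varphi)$, with $\chi$ as in the last proof. Since $\int_M\chi(\varphi)=\int\psi V\,dr$, this gives $[\,|v|\,]\ge nV$. Together with $1+x\ge2|v|$ it yields
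$$V'+m_0e^{nr}\ge2nV,\qquad\text{that is,}\qquad G'\ge2nG .$$
So $e^{-2nr}G$ is nondecreasing and eventually positive. Hence
$$\liminf_{r\to\infty}e^{-2nr}V(r)>0 .$$
On the other hand $e^{-2nr}\mathbf 1_{\{\varphi<r\}}\le w^2\in L^1(M)$, so $e^{-2nr}V(r)\to0$ by dominated convergence. This contradiction proves Theorem~\ref{main}. \qed

\section{Poincar\'e--Einstein Examples for Large $n$}\label{sec:example}

We now prove Theorem~\ref{example}. Let $n\ge5$ and $m=n-2$, and let $N^m$ be a closed hyperbolic manifold. On $M=\mathbb R^3\times N$ we consider metrics
\begin{equation}\label{metric}
g=d\rho^2+a(\rho)^2g_{\mathbb S^2}+b(\rho)^2g_N ,
\end{equation}
and we take $\Sigma=\mathbb R^2\times N$. This hypersurface is the fixed point set of a reflection, so it is totally geodesic. The idea is to make the sphere small enough that $\mathbb S^2\times N$ has positive scalar curvature at infinity. The boundary $\mathbb S^1\times N$ of $\Sigma$ sees only the negative curvature of $N$. Einstein metrics of this doubly warped form were studied by B\"ohm \cite{Bohm}. We need estimates that are uniform in $n$, so we give the construction in full.

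\subsection{The Einstein equations}
Put
$$\alpha=\frac{a'}{a},\quad\beta=\frac{b'}{b},\quad L=2\alpha+m\beta,\quad K_1=\frac1{a^2},\quad K_2=\frac{m-1}{b^2}.$$
The components of $\Ric=-ng$ along $\mathbb S^2$ and $N$ are
\begin{equation}\label{ode}
\alpha'=n+K_1-L\alpha,\qquad\beta'=n-K_2-L\beta .
\end{equation}
Given these, the radial component $L'+2\alpha^2+m\beta^2=n$ is equivalent to
\begin{equation}\label{constraint}
L^2-2\alpha^2-m\beta^2=n(n-1)+2K_1-mK_2 .
\end{equation}
We choose $b(0)=b_0$ with $b_0^2=10(m-1)$, so that $K_2(0)=\frac1{10}$.

To solve near $\rho=0$, write $a=\rho e^{u}$, $b=b_0e^{z}$, $U=\rho u'$ and $W=\rho z'$. Then \eqref{ode} becomes
\begin{align*}
\rho U'&=-3U-mW-(1-e^{-2u})+n\rho^2-(2U+mW)U,\\
\rho W'&=-W+\rho^2\big(n-\tfrac1{10}e^{-2z}\big)-(2U+mW)W .
\end{align*}
This is an analytic system $\rho X'=F(\rho^2,X)$ for $X=(u,U,z,W)$, with $F(0,0)=0$. The eigenvalues of $\partial_XF(0,0)$ are $-1,-2,0,-1$. None is a positive integer, so by the Briot--Bouquet theorem there is a unique analytic solution with $X(0)=0$. By uniqueness it is even in $\rho$. Hence \eqref{metric} is smooth across $\{0\}\times N$, and
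\begin{equation}\label{initial}
a=\rho+O(\rho^3),\qquad\beta=\tfrac13\big(n-\tfrac1{10}\big)\rho+O(\rho^3).
\end{equation}
Let $\mathcal C$ be the difference of the two sides of \eqref{constraint}. From \eqref{ode} we get $\mathcal C'=-2L\mathcal C$, so $a^4b^{2m}\mathcal C$ is constant. Since $\mathcal C=O(\rho^{-2})$, the constant is zero. Thus $g$ is Einstein on the maximal interval of existence.

\subsection{Estimates uniform in the dimension}
Set $y=\alpha-\beta$ and $Z=a^2y$. By \eqref{ode},
\begin{equation}\label{yZ}
y'=K_1+K_2-Ly,\qquad Z'=1+a^2K_2-m\beta Z .
\end{equation}

\begin{lem}\label{lem:barrier}
The solution exists for all $\rho>0$ and satisfies
$$y>0,\qquad0<\beta<1,\qquad Z<\frac{10}{n}\beta,\qquad a^2K_2\le\frac1n,\qquad L>n .$$
\end{lem}

\begin{proof}
The first three assertions hold for small $\rho$ by \eqref{initial}. At a first zero of $y$ we would have $y'>0$, so $y>0$. As long as $\beta>0$ we have $K_2\le\frac1{10}$, so at a first zero of $\beta$ we would have $\beta'>0$. At a first point with $\beta=1$ we would have $L=n+2y>n$, and hence $\beta'<0$. Thus $0<\beta<1$. In particular $a$ and $b$ increase, so $y'$ is bounded above away from $\rho=0$. The solution is therefore global.

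Suppose that $Z\le10\beta/n$ on $(0,\rho_1]$. On this interval
$$\Big(\frac{a^2}{b^2}\Big)'=\frac{2Z}{b^2}\le-\frac{10}{n}\Big(\frac1{b^2}\Big)',$$
so $a^2/b^2\le10/(nb_0^2)$, that is, $a^2K_2\le1/n$. Suppose also that $Z=10\beta/n$ at $\rho_1$. At that point \eqref{ode} and \eqref{yZ} give
$$0\le\Big(Z-\frac{10}{n}\beta\Big)'=-9+a^2K_2+\frac{10}{n}K_2+2\alpha Z\le-9+\frac2n+2\alpha Z .$$
Hence $\alpha Z>4$, and $K_1=y/Z<\alpha^2$. The left side of \eqref{constraint} equals $2\alpha^2+4m\alpha\beta+m(m-1)\beta^2$, so $4m\alpha\beta<n(n-1)$. But then
$$\alpha Z=\frac{10}{n}\alpha\beta<\frac{5(n-1)}{2(n-2)}<4,$$
a contradiction. This proves the third and fourth assertions for all $\rho>0$.

The fourth assertion gives
\begin{equation}\label{scal}
2K_1-mK_2>K_1 .
\end{equation}
Since $2\alpha^2+m\beta^2\ge L^2/n$ and $L>0$, equation \eqref{constraint} now yields $L>n$.
\end{proof}

Put $\xi=\beta-1$ and $\eta=L-n=n\xi+2y$. By the lemma and \eqref{ode},
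\begin{equation}\label{xieta}
-\frac{2y}{n}<\xi<0,\qquad0<\eta<2y,\qquad\xi'=-K_2-\eta-L\xi .
\end{equation}
From \eqref{yZ} we have $Z'\ge1-mZ$, so $Z\ge(1-e^{-m\rho})/m$. Since $(a^2)'\ge2Z$, we get
\begin{equation}\label{alower}
a^2\ge\frac2m\Big(\rho-\frac1m\Big),\qquad\text{while}\qquad y<\frac{10}{na^2}.
\end{equation}
Also $b\le b_0e^\rho$. Therefore, for $1\le\rho\le2$,
\begin{equation}\label{window}
0<y<10,\qquad|\xi|<\frac{20}{n},\qquad0<\eta<20,\qquad K_2\ge\frac{e^{-4}}{10}.
\end{equation}

\subsection{The conformal infinity}

\begin{prop}
The metric $g$ is Poincar\'e--Einstein, and its conformal infinity contains a metric of positive scalar curvature.
\end{prop}

\begin{proof}
By \eqref{alower} and \eqref{xieta}, $y$ and $\xi$ tend to $0$ as $\rho\to\infty$. Thus $\alpha\to1$ and $a$ grows exponentially. The same inequalities then show that $y$ and $\xi$ are integrable near infinity. So $e^{-\rho}a$ and $e^{-\rho}b$ have positive limits $a_\infty$ and $b_\infty$, and $e^{2\rho}K_1$, $e^{2\rho}K_2$ converge. Now
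\begin{align*}
(e^{2\rho}y)'&=e^{2\rho}(K_1+K_2)-(L-2)\,e^{2\rho}y,\\
(e^{2\rho}\xi)'&=-e^{2\rho}(K_2+2y)-(L+n-2)\,e^{2\rho}\xi,
\end{align*}
and $L\to n>2$. It follows that $e^{2\rho}y$, $e^{2\rho}y'$, $e^{2\rho}\xi$ and $e^{2\rho}\xi'$ all converge.

With $s=e^{-\rho}$ we have $s^2g=ds^2+(sa)^2g_{\mathbb S^2}+(sb)^2g_N$, and
$$\partial_s\log(sa)=\frac{1-\alpha}{s},\qquad\partial_s^2\log(sa)=\frac{\alpha'+\alpha-1}{s^2},$$
with the same formulas for $b$ and $\beta$. Hence $s^2g$ is $C^2$ up to $s=0$. Its boundary value is the smooth metric $a_\infty^2g_{\mathbb S^2}+b_\infty^2g_N$. By \eqref{scal}, this metric has scalar curvature
$$\lim_{\rho\to\infty}e^{2\rho}(2K_1-mK_2)\ge a_\infty^{-2}>0 .$$
Finally, by \cite{CDLS}, a $C^2$ conformally compact Einstein metric in dimension $n+1$ with smooth boundary metric has a polyhomogeneous compactification of class $C^{n-1}$. As $n\ge5$, this is at least $C^{3,\alpha}$.
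\end{proof}

\subsection{A test function on $\Sigma$}
Below, $c$ and $C$ denote positive constants independent of $n$. Let $k=\frac{n-1}{2}$. Up to a constant factor, the radial area density of $\Sigma$ is $ab^m$. Write it as a multiple of $e^{2k\rho}\mu(\rho)$, with $\mu(1)=1$. Then
$$\frac{\mu'}{\mu}=\alpha+m\beta-(n-1)=\eta-\xi-y .$$
By \eqref{window}, $c\le\mu\le C$ and $|\mu'|\le C$ on $[1,2]$. We have $2y=\eta-n\xi$, and the last equation in \eqref{xieta} reads $\eta+n\xi=-K_2-\xi'-\eta\xi$. Substituting both gives
\begin{equation}\label{drift}
\frac{\mu'}{\mu}=-\frac12K_2-\frac12\xi'-\Big(1+\frac\eta2\Big)\xi .
\end{equation}

Fix a nonzero $\psi\in C_c^\infty(1,2)$, independent of $n$, and let $f=e^{-k\rho}\psi(\rho)$ on $\Sigma$. An integration by parts gives
$$\frac{\int_\Sigma|\nabla f|^2}{\int_\Sigma f^2}-k^2=\frac{\int\big(\psi'^2\mu+k\psi^2\mu'\big)\,d\rho}{\int\psi^2\mu\,d\rho}.$$
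The denominator lies between $c$ and $C$. By \eqref{drift} and another integration by parts, the numerator equals
$$\int\psi'^2\mu-\frac k2\int K_2\psi^2\mu+\frac k2\int\xi\,(\psi^2\mu)'-k\int\Big(1+\frac\eta2\Big)\xi\,\psi^2\mu .$$
By \eqref{window} we have $k|\xi|<10$ on $[1,2]$, so the first, third and fourth terms are bounded by $C$. The second term is at most $-ck$. For all sufficiently large $n$ we conclude that
$$\lambda_1(\Sigma)\le\frac{(n-1)^2}{4}-cn ,$$
which proves Theorem~\ref{example}. \qed

\end{document}
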